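\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A short proof for improper coloring of graphs on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi and Esperet proved that graphs of Euler genus $g>0$ are both $(0,0,0,9g-4)$-colorable and $(2,2,9g-4)$-colorable. We give a short proof of their theorem, which also lowers $9g-4$ to $2g$. Among the subgraphs whose faces are all discs, we take one with the fewest vertices. Euler's Formula shows that it has maximum degree at most $2g$, and contracting it leaves a planar graph. The proof needs no induction on the genus, no non-contractible cycles, and no shortest paths. The bound $2g$ on the maximum degree of the contracted subgraph is optimal for every $g$.
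\end{abstract}

\maketitle

\section{Introduction}

A \emph{$(d_1,\ldots,d_k)$-coloring} of a graph gives each vertex one of the colors $1,\ldots,k$, so that for every $i$ the vertices of color $i$ induce a subgraph of maximum degree at most $d_i$. Planar graphs have $(0,0,0,0)$-colorings by the Four Color Theorem~\cite{AH77a,AH77b}, and $(2,2,2)$-colorings by a theorem of Cowen, Cowen, and Woodall~\cite{CCW86}.

On other surfaces, the degrees have to depend on the Euler genus $g$. Archdeacon~\cite{Arc87} obtained $(d,d,d)$-colorings with $d=O(g)$, and this was reduced to $d=O(\sqrt g)$ in~\cite{CGJ97,Woo11}. Choi and Esperet~\cite{CE19} showed that the dependence on $g$ can be confined to a single color. Their main theorem states that every graph of Euler genus $g>0$ is $(0,0,0,9g-4)$-colorable and $(2,2,9g-4)$-colorable, and they showed that linear growth is necessary in both cases. More recently, Kola\v{c}kovsk\'a, Macekov\'a, Sot\'ak, and \v{S}vecov\'a~\cite{KMSS25} found $(0,0,0,2)$-colorings of projective-planar graphs and $(0,0,0,4)$-colorings of toroidal graphs.

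In this paper we give a short proof that \emph{every graph of Euler genus $g>0$ is $(0,0,0,2g)$-colorable and $(2,2,2g)$-colorable}. Since $2g<9g-4$, this contains the theorem of Choi and Esperet, and it also contains the two results of~\cite{KMSS25} just mentioned. We use only the two planar theorems above and two textbook facts about embeddings. The further results of~\cite{CE19}, on two parts of large degree and on graphs of given girth, are proved there by discharging and are not treated here.

We keep the plan of Choi and Esperet, who relate it to work of Kawarabayashi and Thomassen~\cite{KT12}: find a connected induced subgraph $H$ of small maximum degree whose contraction is planar, and give one color to all of $H$. The difficulty lies in finding $H$. In~\cite{CE19} it is built by induction on $g$. Each step cuts the surface along a shortest non-contractible cycle, with three cases according to the type of the cycle, and relies on a lemma bounding the number of neighbors of a vertex on that cycle. A quicker construction can be assembled from known tools. The tree--cotree decomposition~\cite{Epp03} of a breadth-first search tree gives a subgraph with one face whose vertices are covered by $2g$ shortest paths (see~\cite{DJMMUW20,PS21}), and counting neighbors path by path gives the bound $6g$.

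Here $H$ is not constructed at all, and distances play no role. It is simply a subgraph with the fewest vertices whose faces are all discs. For any one vertex $x$, we can delete edges of $H$ until a single face remains without losing an edge at $x$. By minimality the remaining graph has no vertex of degree $1$, and Euler's Formula then bounds the degree of $x$.

Two ideas in this argument come from earlier work. Reducing an embedded graph to one face and counting its branch vertices with Euler's Formula is standard in the study of cut graphs; see Erickson and Har-Peled~\cite{EH04}. Bounding degrees by vertex-minimality was used by van den Heuvel and Wood~\cite{HW18}, who observed that a minimal connected induced subgraph containing $k\ge2$ given vertices has maximum degree at most $k$. Our proof can be seen as a version of their observation for surfaces.

\section{Preliminaries}

\subsection{Graphs on surfaces}

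Graphs are finite, non-empty, and simple, and $d_H(u)$ is the degree of $u$ in $H$. For a connected subgraph $H$ of $G$, the graph $G/H$ is obtained by identifying all vertices of $H$ and discarding loops and parallel edges.

Surfaces are compact, connected, and without boundary. A sphere with $h$ handles and $c$ cross-caps has \emph{Euler genus} $2h+c$, and the Euler genus of a graph is the least Euler genus of a surface in which it embeds. The \emph{faces} of a graph $H$ embedded in a surface $\Sigma$ are the components of $\Sigma\setminus H$. We call $H$ \emph{cellular} if it is connected and all its faces are open discs. Subgraphs of an embedded graph always carry the inherited embedding.

We use two standard facts (see~\cite{MoTh,You63}). First, a connected graph of Euler genus $g$ has a cellular embedding in a surface of Euler genus $g$. Second, \emph{Euler's Formula}: a connected graph with $n$ vertices, $m$ edges, and $f$ faces in a surface of Euler genus $g$ satisfies $n-m+f\ge 2-g$, with equality if and only if it is cellular.

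\begin{obs}\label{obs:cell}
If $H$ is a cellular subgraph of an embedded graph $G$, then so are
\begin{enumerate}[\rm(a)]
\item every connected subgraph of $G$ that contains $H$;
\item $H-u$, if $d_H(u)=1$;
\item $H-e$, if $e$ lies on a cycle of $H$ and has different faces of $H$ on its two sides.
\end{enumerate}
\end{obs}

\begin{proof}
These graphs are connected, so it suffices to check that $n-m+f$ does not increase. Adding or deleting a vertex of degree $1$, with its edge, changes neither $n-m$ nor $f$. Adding an edge between existing vertices increases $m$ by one and $f$ by at most one. This gives (a) and (b). In (c), both $m$ and $f$ decrease by one.
\end{proof}

\subsection{A coloring lemma}

The following form of the planar theorems is known (for three colors it is in~\cite{CCW86}). We derive it from their usual statements.

\begin{lem}\label{lem:planar}
Let $(k,d)$ be $(4,0)$ or $(3,2)$, and let $w$ be a vertex of a planar graph $P$. Then $P$ has a $(d,\ldots,d)$-coloring with $k$ colors in which $w$ has color $k$ and no neighbor of $w$ has color $k$.
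\end{lem}

\begin{proof}
Glue $d+1$ copies of $P$ at $w$. The resulting graph is planar, so it has a $(d,\ldots,d)$-coloring with $k$ colors~\cite{AH77a,AH77b,CCW86}. In at least one copy, $w$ has no neighbor of its own color. Keep this copy and rename the colors.
\end{proof}

\section{Graphs on surfaces}

\subsection{One part with large maximum degree}

We begin by reducing a cellular graph to one face while sparing the edges at a given vertex.

\begin{lem}\label{lem:one}
Let $H$ be a cellular graph in a surface $\Sigma$ of Euler genus $g$, and let $x\in V(H)$. Then $H$ has a spanning cellular subgraph $F$ with exactly one face such that $d_H(x)\le 2g+\ell$, where $\ell$ is the number of vertices other than $x$ that have degree $1$ in $F$.
\end{lem}

\begin{proof}
Among the spanning cellular subgraphs of $H$ that contain all edges of $H$ at $x$, choose $F$ with the fewest edges.

Suppose that $F$ has at least two faces. Since $\Sigma\setminus V(F)$ is connected, the set $B$ of edges with different faces on their two sides is non-empty. In a full turn around a vertex the face cannot change exactly once, so no vertex meets exactly one edge of $B$. Hence $B$ contains a cycle. This cycle has length at least $3$, so it has an edge $e$ not incident with $x$. By Observation~\ref{obs:cell}(c), $F-e$ contradicts the choice of $F$.

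So $F$ has one face, and Euler's Formula gives $|E(F)|-|V(F)|=g-1$. As $F$ is connected and $d_F(x)=d_H(x)$, we obtain
\[
2g-2=\sum_{u\in V(F)}\bigl(d_F(u)-2\bigr)\ge d_H(x)-2-\ell. \qedhere
\]
\end{proof}

\begin{thm}\label{thm:deg}
Every connected graph $G$ of Euler genus $g$ has a connected induced subgraph $H$ of maximum degree at most $2g$ such that $G/H$ is planar.
\end{thm}

\begin{proof}
Embed $G$ cellularly in a surface $\Sigma$ of Euler genus $g$, and let $H$ be a cellular subgraph of $G$ with the fewest vertices. By Observation~\ref{obs:cell}(a), we may take $H$ to be induced. Let $x\in V(H)$, and let $F$ be given by Lemma~\ref{lem:one}. By Observation~\ref{obs:cell}(b) and the choice of $H$, no vertex has degree $1$ in $F$. Hence $d_H(x)\le 2g$.

Now take any such $F$ and collapse it to a point. Since $\Sigma\setminus F$ is an open disc, this turns $\Sigma$ into the one-point compactification of an open disc, which is a sphere. The collapse identifies the vertices of $V(F)=V(H)$ and is injective outside $F$. After discarding loops and parallel edges, we have an embedding of $G/H$ in the sphere.
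\end{proof}

The main theorem follows as in~\cite{CE19}.

\begin{thm}\label{thm:main}
Let $g>0$. Every graph of Euler genus at most $g$ is $(0,0,0,2g)$-colorable and $(2,2,2g)$-colorable.
\end{thm}

\begin{proof}
It is enough to color each component, so let $G$ be connected and of Euler genus at most $g$. Take $H$ from Theorem~\ref{thm:deg}, and let $w$ be the vertex of $G/H$ that replaces $H$. For $(k,d)=(4,0)$ or $(3,2)$, color $G/H$ as in Lemma~\ref{lem:planar}, and pass the color $k$ of $w$ to every vertex of $H$. No edge between $V(H)$ and $V(G)\setminus V(H)$ is monochromatic. Thus a vertex outside $H$ has at most $d$ neighbors of its own color, and a vertex of $H$ has at most $2g$. Since $d\le 2\le 2g$, we obtain the two colorings.
\end{proof}

\subsection{Prescribing a vertex}

The structural result of Choi and Esperet~\cite[Theorem~4]{CE19} asks more of $H$ than the colorings require: $H$ contains a given vertex $v$, and every vertex of $G$, inside or outside $H$, has at most $\max\{9g-4,1\}$ neighbors in $V(H)$. For $g=0$ one takes $H$ to be the single vertex $v$. For $g>0$ we have $2g+2\le 9g-4$, so their statement follows from the next one.

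\begin{thm}\label{thm:root}
Let $v$ be a vertex of a connected graph $G$ of Euler genus $g$. Then $G$ has a connected subgraph $H$ containing $v$ such that $G/H$ is planar and no vertex of $G$ has more than $2g+2$ neighbors in $V(H)$.
\end{thm}

\begin{proof}
Embed $G$ as before, and among the cellular subgraphs containing $v$ choose $H$ with the fewest vertices. The second paragraph of the proof of Theorem~\ref{thm:deg} applies to any cellular subgraph, so $G/H$ is planar.

Let $x$ be a vertex with a neighbor in $V(H)$. The subgraph induced by $V(H)\cup\{x\}$ is cellular by Observation~\ref{obs:cell}(a). Apply Lemma~\ref{lem:one} to this subgraph and $x$, obtaining $F$ and $\ell$. If $\ell\ge3$, then $F$ has two vertices of degree $1$ outside $\{x,v\}$, and they are non-adjacent in $F$ since $F$ is connected. By Observation~\ref{obs:cell}(b), deleting both leaves a cellular subgraph that contains $v$ and has fewer vertices than $H$, a contradiction. So $\ell\le2$, and $x$ has at most $2g+2$ neighbors in $V(H)$.
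\end{proof}

\subsection{Tightness examples}

We use that $K_6$ has Euler genus $1$, and that Euler genus is additive over blocks~\cite[Section~4.4]{MoTh}.

Theorem~\ref{thm:deg} is optimal for every $g\ge1$. Let $G$ consist of $g$ copies of $K_6$ glued at a vertex $z$, so that $G$ has Euler genus $g$. Let $H$ be a connected induced subgraph with $G/H$ planar. Then $H$ contains at least three vertices of each copy, since otherwise $G/H$ contains $K_5$. If $g=1$, then $H$ contains a triangle. If $g\ge2$, then $H$ contains $z$ by connectivity, and $d_H(z)\ge 2g$. In both cases $H$ has maximum degree at least $2g$.

In a $(0,0,0,d)$-coloring of $K_6$, at least three vertices have color $4$. So the first bound of Theorem~\ref{thm:main} is optimal for $g=1$. For larger $g$, we modify an example of~\cite{CE19} by using $K_6$ in place of $K_5$. Attach $t$ copies of $K_6$ at each vertex of a $K_4$, which gives a graph of Euler genus $g=4t$. In any $(0,0,0,d)$-coloring, some vertex of the $K_4$ has color $4$, and it has two neighbors of color $4$ in each copy attached to it. Hence $d\ge 2t=g/2$.

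\section{Open problems}

Let $D(g)$ be the least $d$ such that all graphs of Euler genus at most $g$ are $(0,0,0,d)$-colorable. We have shown that $2\lfloor g/4\rfloor\le D(g)\le 2g$. Does $D(g)/g$ converge, and if so, to what value? The first undecided value is $D(2)$, which is $3$ or $4$ because $K_7$ embeds in the torus. In particular, the question from~\cite{KMSS25} of whether toroidal graphs are $(0,0,0,3)$-colorable is not answered by our argument.

\end{document}
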